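\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Kb}{\overline K}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Van Hamme supercongruences over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Hamme observed that when a series evaluates to a product of gamma values, its truncations tend to be congruent to the same product of $p$-adic gamma values. We prove that over $\F_q(\theta)$, with $q$ odd, this is a general theorem, and that each such congruence begins an infinite tower. For the period series of Drinfeld modules of rank two, we show that Ramanujan type formulas for the reciprocal of the Carlitz period exist exactly at the points with complex multiplication, and that they all satisfy supercongruences modulo $\p^{q+1}$. We also prove a converse. Without complex multiplication, even weak forms of these congruences hold for only $O(q^{3d/4})$ primes of degree $d$.
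\end{abstract}

\maketitle

\section{Introduction}

The formula
\[
\sum_{k=0}^\infty (4k+1)(-1)^k\frac{(\frac12)_k^3}{k!^3}=\frac{2}{\G(\frac12)^2}
\]
of Bauer and Ramanujan has an arithmetic companion. For an odd prime $p$, the sum of the terms with $k\leq\frac{p-1}2$ is congruent to $-p/\G_p(\frac12)^2$ modulo $p^3$. This is entry (B.2) in a list of thirteen such pairs compiled by van Hamme \cite{vanHamme}. The last entries were settled by Swisher \cite{Swisher} and by Osburn and Zudilin \cite{OZ}. Swisher also conjectured towers of congruences relating the truncations at consecutive powers of $p$, several of which were proved by Guo and Zudilin \cite{GZ}. Zudilin \cite{Zudilin} predicted a congruence modulo $p^3$ for every Ramanujan series for $1/\pi$. General results at points with complex multiplication (CM) are found in \cite{CvH, CDLNS, Beukers}, and new examples continue to appear \cite{Bao}.

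Two questions lie behind this work. Does an evaluation by gamma values always force a supercongruence? And does a supercongruence force CM? Here we answer both questions over the field $\F_q(\theta)$. We do not answer them over $\Q$, and we prove no new congruence between rational numbers.

Let $q$ be a power of an odd prime $p$, let $A=\F_q[\theta]$ and $K=\F_q(\theta)$, and let $\C_\infty$ be the completed algebraic closure of $\F_q((1/\theta))$, with $|\theta|=q$. Write $K^s\subset\Kb$ for the separable and algebraic closures of $K$ in $\C_\infty$. Throughout, $L$ is a finite Galois extension of $K$, and $\fP$ is an unramified prime of $L$ above a monic prime $\p\in A$ of degree $d$. Its Frobenius automorphism is $\sigma$, and $N_\p$ is the norm from $A/\p$ to $\F_q$. ``Almost all'' means all but finitely many. For a function $g$ of a variable $t$, the twist $g^{(n)}$ is obtained by raising the coefficients of $g$ to the power $q^n$.

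Given a series $\sum_{k\geq0}T_k$, we write $S_n=\sum_{k<q^n}T_k$. Factorials over $A$ are products over the base $q$ digits of their argument, and this leads to the following class of series. We call the series \emph{digital} if
\begin{equation}\label{digital}
S_n=\rho\, v_n(\theta),\qquad v_n=MM^{(1)}\cdots M^{(n-1)}u\qquad(n\geq0),
\end{equation}
where $\rho$ is a row over $L$, $u$ is a column over $\F_q$, and $M$ is a square matrix over $L[t]$ whose determinant is a nonzero constant times a power of $t-\theta^q$. We also require that $v_n$ converge on every disc in $\C_\infty$ to a vector $v$ whose entries are linearly independent over $\Kb(t)$. We put $\kappa=1$ if $u=Mu'$ for a column $u'$ over $\F_q$, and $\kappa=0$ otherwise.

Let $\G$ and $\G_\p$ be the gamma functions of Goss, recalled in Section \ref{preliminaries}. Let $N$ be prime to $q$, and take finitely many $x_j\in[0,1]\cap\frac1N\Z$ and $m_j\in\Z$ such that $e=\sum m_j(x_j-1)$ is an integer. Set
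\[
G=\theta^{w}\prod_j\G(x_j)^{m_j},\qquad G_\p=\prod_j\G_\p(x_j)^{m_j}.
\]
The factor $\theta^w\in K^s$, defined in Section \ref{gamma}, is only a normalization.

\begin{theorem}\label{principle}
Suppose that a digital series has sum $G$. Then $e\geq0$, and for almost all $\fP$ with $q^d\equiv1\pmod N$ we have, for every $r\geq1$,
\[
S_{rd}\equiv(-\p)^e\,G_\p\cdot\sigma(S_{(r-1)d})\pmod{\fP^{\,er+q^{(r-1)d+\kappa}}}.
\]
\end{theorem}

The case $r=1$ has the form of van Hamme's congruences, and the whole statement has the form of Swisher's towers.

We now turn to Ramanujan series. Call $k=\sum k_iq^i$ \emph{sparse} if its digits are $0$ or $1$ and no two adjacent digits are $1$. Define
\[
F(z)=\sum_{k\text{ sparse}}z^k\prod_{k_i=1}\bigl(\theta-\theta^{q^{i+1}}\bigr),\qquad F(z)^2=\sum_{k\geq0}C_kz^k.
\]
These series converge for $|z|<q^{-q}$. Up to the Carlitz period, $F(z)$ is a period of the Drinfeld module $\phi^z$ given by $\phi^z_\theta=\theta+\tau+z\tau^2$. Expansions of this kind are due to El-Guindy and Papanikolas \cite{EP}. Thus $F^2$ plays the role of Clausen's ${}_3F_2$ series. From now on $\pi=\theta^{q/(q-1)}\G(0)$, which is the Carlitz period up to a root of unity.

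\begin{theorem}\label{ramanujan}
Let $z\in K^s$ with $0<|z|<q^{-q}$. There exist $a,b\in K^s$ with
\begin{equation}\label{series}
\sum_{k=0}^\infty(ak+b)C_kz^k=\frac1\pi
\end{equation}
if and only if $\phi^z$ has CM. If \eqref{series} holds with $a,b,z\in L$, then for almost all $\fP$,
\begin{equation}\label{super}
\sum_{k<q^d}(ak+b)C_kz^k\equiv\frac{-\p\,\sigma(b)}{\G_\p(0)}=(-1)^d\p\,\sigma(b)\pmod{\fP^{q+1}}.
\end{equation}
More generally, $S_{rd}\equiv(-1)^d\p\,\sigma(S_{(r-1)d})$ modulo $\fP^{\,r+q^{(r-1)d+1}}$ for every $r\geq1$. If $b\neq0$ and $dz/d\theta\neq0$, then \eqref{super} fails modulo $\fP^{q+2}$ for almost all $\fP$.
\end{theorem}

Table \ref{table} gives two examples with terms in $K$. Each series is a nonzero algebraic multiple of $1/\pi$, and each congruence holds, with the best possible modulus, for almost all $\p$.

\begin{table}[ht]
\caption{Two Ramanujan series over $K$}\label{table}
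\begin{tabular}{lll}
$y$ & {\bf Series} & {\bf Supercongruence}\\[4pt]
$1+\theta^{\frac{q-1}2}$ & $\displaystyle\sum_{k\geq0}\frac{(k+y-2)\,C_k}{(\theta^{(q+1)/2}y^{q+1})^k}$ & $\displaystyle S_d\equiv\frac{(y-2)\,\p}{N_\p(-\theta y^2)}\pmod{\p^{q+1}}$\\[16pt]
$1-\theta^{q-1}$ & $\displaystyle\sum_{k\geq0}\frac{(k+2y-2)\,C_k}{(-\theta y^{q+1})^k}$ & $\displaystyle S_d\equiv\frac{(2y-2)\,\p}{N_\p(-\theta y^2)}\pmod{\p^{q+1}}$
\end{tabular}
\end{table}

The next two theorems need no convergence. Let $z\in L^\times$ be a unit at $\fP$, and suppose that $\fP$ is \emph{split}, meaning that its residue field is $A/\p$. The Verschiebung $\p/\tau^d$ of the reduction of $\phi^z$ has characteristic polynomial $Y^2-a_\fP Y+N_\p(-z)\p$ with $a_\fP\in A$. We call $\fP$ \emph{ordinary} if $\p\nmid a_\fP$, and then write $\lambda_\fP$ for the unit root of this polynomial in the completion $A_\p$. The following is the analog of van Hamme's (H.2).

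\begin{theorem}\label{H}
If $\phi^z$ has CM, then for almost all split primes $\fP$,
\[
\sum_{k<q^d}C_kz^k\equiv\begin{cases}\lambda_\fP^2\pmod{\fP^q}&\text{if $\fP$ is ordinary},\\ 0\pmod{\fP^2}&\text{otherwise}.\end{cases}
\]
\end{theorem}

Without CM, such congruences are rare.

\begin{theorem}\label{converse}
Let $z\in L^\times$ be such that $\phi^z$ does not have CM, and let $a,b\in L$ be not both zero. Then there are $O(q^{3d/4})$ split primes $\fP$ with $\deg\p=d$ for which
\begin{equation}\label{weak1}
\sum_{k<q^d}(ak+b)C_kz^k\equiv0\pmod\fP.
\end{equation}
The same bound holds for the ordinary split primes for which
\begin{equation}\label{weak2}
\sum_{k<q^d}C_kz^k\equiv\lambda_\fP^2\pmod{\fP^2}.
\end{equation}
The implied constants depend only on $L,z,a,b$.
\end{theorem}

\begin{corollary}\label{equivalence}
For $z\in K^s$ with $0<|z|<q^{-q}$, the following are equivalent.
\begin{enumerate}
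\item The Drinfeld module $\phi^z$ has CM.
\item A Ramanujan formula \eqref{series} holds at $z$.
\item For some $L$ and some $(a,b)\neq(0,0)$, \eqref{weak1} holds on a set of primes of positive Dirichlet density.
\item For some $L$, \eqref{weak2} holds on a set of primes of positive Dirichlet density.
\end{enumerate}
\end{corollary}

The one deep input is the linear independence criterion of Anderson, Brownawell, and Papanikolas \cite{ABP}. We use it to show that a digital series with sum $G$ must telescope. That \eqref{series} forces CM can also be deduced from the work of Chang and Papanikolas \cite{CP}. The proof of Theorem \ref{converse} uses no transcendence theorem. It combines a determinant argument modeled on Shidlovskii's lemma with a count of zeros in the manner of Stepanov. Its case $a=0$ concerns supersingular primes, for which compare Elkies \cite{Elkies} and Brown \cite{Brown}.

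Section \ref{preliminaries} collects facts about twisting, the two gamma functions, and CM. The four theorems are proved in Sections \ref{secprinciple}--\ref{secconverse}. Section \ref{conjectures} states the converse that we expect over $\Q$.

\section{Preliminaries}\label{preliminaries}

Put $[i]=\theta^{q^i}-\theta$. The completed local ring at $\fP$ is a power series ring over its residue field in $\varepsilon=\theta-\zeta$, where $\zeta$ is the root of $\p$ congruent to $\theta$. The automorphism $\sigma$ fixes $\varepsilon$ and raises constants to the power $q^d$. For $x$ in this ring, $n\geq0$ and $i\geq1$, we therefore have
\begin{equation}\label{local}
x^{q^{n+d}}\equiv\sigma(x)^{q^n}\pmod{\fP^{q^n}},\qquad
\frac{[i]}{\zeta^{q^i}-\theta}=1+\frac{\varepsilon^{q^i}}{\zeta^{q^i}-\theta}\equiv1\pmod{\fP^{q^i-1}}.
\end{equation}
The valuation of $[i]$ is $1$ if $d\mid i$, and $0$ otherwise.

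\begin{lemma}\label{poles}
Let $B$ be an invertible matrix over $L(t)$ such that $B$ and $B^{-1}$ have no poles in $\Kb$ outside a single point $\xi$. If a row $Y$ over $\Kb(t)$ satisfies $Y=Y^{(1)}B$, then $cY$ has entries in $K^s[t]$ for some nonzero $c\in\F_q[t]$.
\end{lemma}

\begin{proof}
Let $Z\subset\Kb$ be the set of poles of $Y$, so that $Z^q=\{x^q:x\in Z\}$ is the set of poles of $Y^{(1)}$. These sets have the same size and agree away from $\xi$, so they are equal. Hence $Z\subset\overline\F_q$, and $cY$ is polynomial for some nonzero $c\in\F_q[t]$. Let $L'$ be generated over $L$ by the coefficients of $cY$. The equation $cY=(cY)^{(1)}B$ gives $L'=L\cdot(L')^q$, so $L'/L$ is separable.
\end{proof}

\begin{theorem}[{Anderson, Brownawell, Papanikolas \cite[Theorem 3.1.1, Proposition 3.1.3]{ABP}}]\label{ABP}
Let $B$ be a square matrix over $\Kb[t]$ whose determinant is a nonzero constant times a power of $t-\theta$. Let $\psi$ be a column of entire functions on $\C_\infty$ with $\psi^{(-1)}=B\psi$. If $\rho$ is a row over $\Kb$ with $\rho\psi(\theta)=0$, then there is a row $P$ over $\Kb[t]$ with $P(\theta)=\rho$ and $P\psi=0$.
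\end{theorem}

\subsection{The gamma function}\label{gamma}

We refer to \cite{Goss, Thakur} for the definitions in this subsection and the next. Let $D_i$ be the product of the monic polynomials of degree $i$ in $A$, so that $D_0=1$ and $D_i=[i]D_{i-1}^q$. For $x\in\Z_p$, write $x-1=\sum n_iq^i$ with $0\leq n_i<q$, and set
\[
\G(x)=\prod_{i\geq0}\bigl(D_i/\theta^{iq^i}\bigr)^{n_i}.
\]
The product converges because $D_i/\theta^{iq^i}\to1$.

Let $n_{j,i}$ be the digits of $x_j-1$. Since $x_j-1\in[-1,0]\cap\frac1N\Z$, they are purely periodic, and the order $f_0$ of $q$ modulo $N$ is a period. Define
\[
\mu_i=\sum_jm_jn_{j,i},\qquad e_i=\sum_{l\geq0}\mu_{i+l}q^l\in\Z_p.
\]
Then $e_0=e$ and $\mu_i=e_i-qe_{i+1}$. By induction every $e_i$ is an integer, and $f_0$ is a period of $(e_i)$. Substituting $\mu_i=e_i-qe_{i+1}$ and regrouping, we get
\begin{equation}\label{Gproduct}
\prod_j\G(x_j)^{m_j}=\prod_{i\geq1}\bigl(1-\theta^{1-q^i}\bigr)^{e_i}.
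\end{equation}
Let $f$ be the least period of $(e_i)$. We put $w=\sum_{i=1}^fe_iq^i/(1-q^f)$, and let $\theta^w$ be any $(q^f-1)$st root of $\theta^{w(q^f-1)}$.

Define $\gamma_j$, for $j$ modulo $f$, by $\gamma_0=\theta^w$ and $\gamma_j=\theta^{qe_{j+1}}\gamma_{j+1}^q$. The choice of $w$ makes this consistent. The meromorphic functions
\[
G_j(t)=\gamma_j\prod_{i\geq1}\bigl(1-t/\theta^{q^i}\bigr)^{e_{i+j}}
\]
then satisfy
\begin{equation}\label{Gj}
G_j=(\theta^q-t)^{e_{j+1}}G_{j+1}^{(1)},\qquad G_0(\theta)=G.
\end{equation}
For the product $\G(0)^{-1}$, every $e_i$ is $1$ and $G=1/\pi$. In this case we write $\Omega$ for $G_0$, so that $\Omega=(\theta^q-t)\Omega^{(1)}$ and $\Omega(\theta)=1/\pi$.

\subsection{The $\p$-adic gamma function}

Let $D_{i,\p}$ be the product of the monic polynomials of degree $i$ that are prime to $\p$. Then $-D_{i,\p}\to1$ in $A_\p$, and with the digits $n_i$ as above,
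\[
\G_\p(x)=\prod_{i\geq0}(-D_{i,\p})^{n_i}.
\]
The next lemma is a form of Thakur's analog of the Gross--Koblitz formula \cite{ThakurGauss}. We include the short proof.

\begin{lemma}\label{GK}
If $q^d\equiv1\pmod N$, then
\[
(-\p)^eG_\p=\prod_{i=1}^d\bigl(\zeta^{q^i}-\theta\bigr)^{e_i}.
\]
In particular, $-\p/\G_\p(0)=(-1)^d\p$.
\end{lemma}

\begin{proof}
Regrouping as in \eqref{Gproduct} gives $G_\p=(-1)^e\prod_{i\geq1}U_i^{e_i}$, where $U_i=D_{i,\p}/D_{i-1,\p}^q$. We have $D_{i,\p}=D_i$ for $i<d$, and $D_{i,\p}=D_i/(\p^{q^{i-d}}D_{i-d})$ for $i\geq d$. Hence $U_i$ equals $[i]$, $[d]/\p$, or $[i]/[i-d]$, according as $i<d$, $i=d$, or $i>d$. Since $d$ is a period of $(e_i)$,
\[
\prod_{i=1}^{n+d}U_i^{e_i}=\p^{-e}\prod_{i=n+1}^{n+d}[i]^{e_i}.
\]
Now let $n\to\infty$ and use \eqref{local}.
\end{proof}

\subsection{Complex multiplication}

In this subsection and in Sections \ref{secramanujan}--\ref{secconverse}, we fix $z\in L^\times$ and put
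\[
M=\begin{pmatrix}1&z(t-\theta^q)\\1&0\end{pmatrix},\qquad M_n=MM^{(1)}\cdots M^{(n-1)}.
\]
Let $F_n$ be the sum of the terms of $F$ with $k<q^n$. Let $f_n(t)$ be obtained from $F_n(z)$ by replacing each factor $\theta-\theta^{q^{i+1}}$ by $t-\theta^{q^{i+1}}$, and put $f_{-1}=1$. Separating the terms with $k_0=0$ from those with $k_0=1$ gives $f_n=f_{n-1}^{(1)}+z(t-\theta^q)f_{n-2}^{(2)}$ for $n\geq1$. Since $k\equiv k_0\pmod p$, it follows that
\begin{equation}\label{Fn}
M_n\binom11=\binom{f_n}{f_{n-1}^{(1)}},\qquad M_n(\theta)\binom11=\binom{F_n(z)}{F_n(z)-zF_n'(z)}.
\end{equation}
A sparse $k<q^n$ is less than $q^n/2$, so $\sum_{k<q^n}C_kz^k=F_n(z)^2$. Writing $(s_1,s_2)^T$ for the second vector in \eqref{Fn}, we obtain
\begin{equation}\label{quadratic}
\sum_{k<q^n}(ak+b)C_kz^k=(b+2a)s_1^2-2as_1s_2.
\end{equation}

\begin{lemma}\label{noline}
No line in $\Kb(t)^2$ is stable under $s\mapsto Ms^{(1)}$.
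\end{lemma}

\begin{proof}
Neither coordinate axis is stable. If the line through $(R,1)^T$ is stable, with $R\neq0$, then $(R-1)R^{(1)}=z(t-\theta^q)$. The degree of the left side is even if $\deg R>0$, and is at most $0$ otherwise. So it cannot be $1$.
\end{proof}

Recall that $\phi^z$ has CM if its ring of endomorphisms over $\Kb$ is larger than $A$. We write $\sltwo$ for the $2\times2$ matrices of trace zero.

\begin{lemma}\label{CM}
The following are equivalent.
\begin{enumerate}
\item $\phi^z$ has CM.
\item There is a nonzero $X\in\sltwo(K^s[t])$ with $XM=MX^{(1)}$.
\item Some proper nonzero subspace of $\sltwo(\Kb(t))$ is stable under $X\mapsto MX^{(1)}M^{-1}$.
\end{enumerate}
Any $X$ as in $(2)$ has $X_{12}(\theta)=0$, and $\det X$ is a nonzero element of $\F_q[t]$.
\end{lemma}

\begin{proof}
Following Anderson \cite{Anderson}, let $t$ act on $\Kb\{\tau\}$ by right multiplication by $\phi^z_\theta$. This makes $\Kb\{\tau\}$ a free $\Kb[t]$-module with basis $1,\tau$, on which left multiplication by $\tau$ has the matrix
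\[
\Theta=\begin{pmatrix}0&1\\(t-\theta)/z&-1/z\end{pmatrix}.
\]
Endomorphisms of $\phi^z$ act by right multiplication. They correspond to the matrices $Y$ over $\Kb[t]$ with $Y^{(1)}\Theta=\Theta Y$, and $A$ corresponds to the scalar ones. With $E=\operatorname{diag}(1,t-\theta)$ we have
\begin{equation}\label{MTheta}
M=(t-\theta)E^{-1}\Theta^{-1}E^{(1)}.
\end{equation}
Thus $Y^{(1)}\Theta=\Theta Y$ if and only if $X=E^{-1}YE$ satisfies $XM=MX^{(1)}$. The traceless part of a solution is again a solution, and Lemma \ref{poles} clears denominators in either equation. This proves that (1) and (2) are equivalent.

Clearly (2) implies (3). Assume (3). Passing to the orthogonal complement for the trace form if necessary, we find $X\neq0$ with $MX^{(1)}M^{-1}=gX$ for some $g\in\Kb(t)^\times$. Here $\det X\neq0$, since otherwise the image of $X$ would contradict Lemma \ref{noline}. Rescale $X$ so that $D=\det X$ is a monic squarefree polynomial. Then $D^{(1)}=g^2D$ forces $D^{(1)}=D$ and $g=\pm1$. Multiplying $X$ by a $(q-1)$st root of $g$ and applying Lemma \ref{poles} gives (2).

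Finally, let $X$ be as in (2). Its determinant is nonzero, as above, and is fixed by twisting. The lower right entry of $XM=MX^{(1)}$ reads $z(t-\theta^q)X_{21}=X_{12}^{(1)}$, so $X_{12}(\theta)=0$.
\end{proof}

\section{Proof of van Hamme's principle}\label{secprinciple}

In this section $M,\rho,u,v$ belong to an arbitrary digital series with sum $G$. The main step is the following lemma.

\begin{lemma}\label{telescope}
Every $e_i$ is nonnegative. There are rows $P_j$, indexed by $j$ modulo $f$, with entries in $c^{-1}K^s[t]$ for some nonzero $c\in\F_q[t]$, such that
\[
P_0(\theta)=\rho,\qquad P_jM=(\theta^q-t)^{e_{j+1}}P_{j+1}^{(1)}.
\]
\end{lemma}

\begin{proof}
From \eqref{digital} we have $v=Mv^{(1)}$. Choose $m\geq0$ with $e_i+m\geq0$ for all $i$. By \eqref{Gj}, the column $\psi=\Omega^m\cdot(v,G_0,\ldots,G_{f-1})$ satisfies the hypotheses of Theorem \ref{ABP}. The relation $\rho v(\theta)=G_0(\theta)$ therefore lifts to
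\begin{equation}\label{lift}
Pv=\sum_{j=0}^{f-1}c_jG_j,
\end{equation}
where $P$ and the $c_j$ are polynomial over $\Kb$, with $P(\theta)=\rho$, $c_0(\theta)=1$, and $c_j(\theta)=0$ for $j\neq0$.

Let $V$ be the $\Kb(t)$-span of the entries of $v$, so that $V^{(1)}=V$. By \eqref{lift}, some nontrivial combination of the $G_j$ lies in $V$. Choose one with as few terms as possible, and write it as $G_j+\sum_{k\neq j}g_kG_k$. By \eqref{Gj},
\[
G_k=R_kG_k^{(f)},\qquad R_k=\prod_{i=1}^f(\theta^{q^i}-t)^{e_{i+k}}.
\]
Twist the combination $f$ times, multiply by $R_j$, and subtract the original. Minimality shows that $g_k^{(f)}/g_k=R_k/R_j$ whenever $g_k\neq0$. Add up the orders of both sides at the points $\theta^{q^{i+lf}}$ with $l\in\Z$. This gives $0=e_{i+k}-e_{i+j}$ for every $i$, which is impossible because $f$ is the least period. So all $g_k$ vanish and $G_j\in V$. By \eqref{Gj}, all of $G_0,\ldots,G_{f-1}$ lie in $V$.

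Write $G_j=P_jv$. The entries of $v$, and hence those of $v^{(1)}$, are independent. So \eqref{Gj} gives the stated equation for $P_j$, and \eqref{lift} gives $P=\sum c_jP_j$. Lemma \ref{poles}, applied to the row $(P_0,\ldots,P_{f-1})$, provides $c$. In particular the $P_j$ are regular at $\theta$, and $\rho=P(\theta)=P_0(\theta)$. Finally $cG_0=cP_0v$ is entire, so $e_i\geq0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{principle}]
Put $u'=u$ if $\kappa=0$, and let $h_j=P_ju'$. For $n\geq0$ and $\nu=n+\kappa$ we have $v_n=MM^{(1)}\cdots M^{(\nu-1)}u'$. Applying Lemma \ref{telescope} repeatedly gives the closed form
\begin{equation}\label{closed}
S_n=h_\nu^{(\nu)}(\theta)\prod_{i=1}^\nu[i]^{e_i}.
\end{equation}
We may enlarge $L$ so that it contains the coefficients of the $P_j$. Exclude the finitely many primes that ramify, divide $c(\theta)$, or are poles of a coefficient of some $cP_j$.

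Let $q^d\equiv1\pmod N$, so that $f\mid d$, and let $n=(r-1)d$. By \eqref{local} and Lemma \ref{GK},
\begin{align*}
h_{\nu+d}^{(\nu+d)}(\theta)&\equiv\sigma\bigl(h_\nu^{(\nu)}(\theta)\bigr)\pmod{\fP^{q^\nu}},\\
\prod_{i=\nu+1}^{\nu+d}[i]^{e_i}&\equiv(-\p)^eG_\p\pmod{\fP^{\,e+q^{\nu+1}-1}}.
\end{align*}
The product $\prod_{i\leq\nu}[i]^{e_i}$ is fixed by $\sigma$ and divisible by $\p^{e(r-1)}$. Since $q^{\nu+1}-1\geq q^\nu$, comparing \eqref{closed} at $n+d$ and at $n$ shows that $S_{n+d}-(-\p)^eG_\p\sigma(S_n)$ has valuation at least $er+q^\nu$.
\end{proof}

\section{Proof of the Ramanujan type supercongruences}\label{secramanujan}

\begin{proof}[Proof of Theorem \ref{ramanujan}]
We first check that $\sum(ak+b)C_kz^k$ is digital. On any disc, $z^{q^i}(t-\theta^{q^{i+1}})$ has norm $|z\theta^q|^{q^i}$ for large $i$. So $f_n$ converges to an entire function $f_\infty$, and $|f_\infty-1|<1$ on the unit disc. The vector $\psi=(f_\infty,f_\infty^{(1)})^T$ satisfies $\psi=M\psi^{(1)}$.

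By Lemma \ref{noline}, the ratio $f_\infty/f_\infty^{(1)}$ is not in $\Kb(t)$. It is not quadratic over $\Kb(t)$ either, because a nonconstant squarefree polynomial is not the square of a meromorphic function. Hence the three quadratic monomials in the entries of $\psi$ are independent over $\Kb(t)$. By \eqref{Fn} and \eqref{quadratic}, the series is digital with matrix $\operatorname{Sym}^2M$. We have $\kappa=1$ because $M(1,0)^T=(1,1)^T$. The congruences now follow from Theorem \ref{principle} and Lemma \ref{GK}.

Suppose that \eqref{series} holds. In this case Lemma \ref{telescope} gives a nonzero binary quadratic form $Q$ over $c^{-1}K^s[t]$ such that, identically in $s$,
\begin{equation}\label{Q}
Q(Ms)=(\theta^q-t)\,Q^{(1)}(s).
\end{equation}
Write $Q(s)=\det(s,Xs)$ with $X\in\sltwo(\Kb(t))$. Then \eqref{Q} says that $M^{-1}XM$ is proportional to $X^{(1)}$. So $\phi^z$ has CM by Lemma \ref{CM}.

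Conversely, suppose that $\phi^z$ has CM. Take $X$ from Lemma \ref{CM}, and let $\delta^{q-1}=z$. Since $\det M=z(\theta^q-t)$, the form
\[
Q(s)=\delta\det(s,Xs)=\delta\,(X_{21}s_1^2-2X_{11}s_1s_2-X_{12}s_2^2)
\]
satisfies \eqref{Q}. The quotient $Q(\psi)/\Omega$ is nonzero, analytic on the closed unit disc, and fixed by twisting. It is therefore a nonzero polynomial $c_1\in\F_q[t]$. At $t=\theta$ the coefficient of $s_2^2$ vanishes, so $Q/c_1$ specializes to the right side of \eqref{quadratic} for some $a,b\in K^s$. These satisfy \eqref{series}.

It remains to show that the modulus is exact. Let $Q$ be the form given by Lemma \ref{telescope}. Substituting $s=(0,1)^T$ in \eqref{Q} gives $z^2Q(1,0)=g^{(1)}$, where $g=Q(0,1)/(\theta-t)$. In particular $g\in c^{-1}K^s[t]$, and \eqref{closed} becomes
\[
S_n=z^{-2q^{n+1}}g^{(n+2)}(\theta)\prod_{i=1}^{n+1}[i].
\]
Comparing $S_d$ with $S_0=b$ by means of \eqref{local}, we find that for almost all $\fP$,
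\[
S_d\equiv(-1)^d\p\,\sigma(b)\left(\frac{\sigma(z)}{z^{q^d}}\right)^{2q}\pmod{\fP^{q^2}}.
\]
If $z$ and $dz/d\theta$ are units at $\fP$, then $\sigma(z)/z^{q^d}-1$ has valuation exactly $1$. If $b$ is a unit as well, then $S_d-(-1)^d\p\,\sigma(b)$ has valuation exactly $q+1$, because $q+1<q^2$.
\end{proof}

\begin{remark}
For the two rows of Table \ref{table}, take respectively
\[
Q_0=ys_1^2-2s_1s_2-\frac{t-\theta}{\theta y}s_2^2,\qquad
Q_0=\theta ys_1^2+(t-2\theta)s_1s_2-\frac{t-\theta}ys_2^2.
\]
Expanding shows that $\delta Q_0$ satisfies \eqref{Q} when $\delta^{q-1}=1/(\theta y^{q+1})$. So the argument above applies, and the congruences follow from \eqref{super} and $\sigma(\delta)=\delta/N_\p(\theta y^2)$. The logarithmic derivatives of $z$ are $-1/(2\theta y)$ and $-1/(\theta y)$, so both moduli are exact.
\end{remark}

\section{Proof of the analog of (H.2)}\label{secH}

Let $\fP$ be a split prime with $d\geq2$ at which $z$ is a unit. A bar denotes reduction modulo $\fP$, and we view the residue field as the field of constants in $A_\p$. Put
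\[
\Phi=\overline M\,\overline M^{(1)}\cdots\overline M^{(d-1)}.
\]
Since $\overline M^{(d)}=\overline M$, we have
\begin{equation}\label{Phi}
\Phi^{(j)}=\overline M_j^{\,-1}\,\Phi\,\overline M_j,\qquad\det\Phi=N_\p(-z)\,\p(t).
\end{equation}
By \eqref{MTheta}, $\Phi$ is conjugate to $\p(t)$ times the inverse of the matrix of $\tau^d$. So $\Phi(\theta)$ has the characteristic polynomial of the Verschiebung.

The second column of $\overline M^{(d-1)}$ vanishes at $t=\zeta$, and hence so does that of $\Phi$. Define
\[
\xi_1=\Phi_{11}(\zeta),\qquad\xi_2=\frac{d\Phi_{12}}{dt}(\zeta),\qquad\xi_3=\Phi_{21}(\zeta).
\]
Then \eqref{Fn} gives
\begin{equation}\label{xi}
F_d(z)\equiv a_\fP\equiv\xi_1,\qquad F_d(z)-zF_d'(z)\equiv\xi_3\pmod\fP.
\end{equation}

\begin{proof}[Proof of Theorem \ref{H}]
The sum in question is $F_d(z)^2$, so \eqref{xi} settles the primes that are not ordinary. Let $\fP$ be ordinary. Take $X$ from Lemma \ref{CM} and put $x=X_{11}(\theta)$, so that $x^2=-\det X(\theta)$ is a nonzero element of $A$. For almost all $\fP$, the coefficients of $X$ lie in the integers $\mathcal O$ of an unramified extension of $A_\p$, and $x$ is a unit. Let $\sigma$ be the Frobenius of $\mathcal O$ over $A_\p$. It fixes $z$.

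Let $\rho_n=(1,0)M_n(\theta)$. Since $XM_n=M_nX^{(n)}$ and $X_{12}(\theta)=0$, we have
\[
\rho_nX^{(n)}(\theta)=x\rho_n.
\]
The row $\rho_1=(1,z(\theta-\theta^q))$ is fixed by $\sigma$. Put $Z=\sigma(X^{(1)}(\theta))$. By \eqref{local}, $Z\equiv X^{(d+1)}(\theta)$ modulo $\p^q$. Hence
\[
\rho_1Z=\sigma(x)\rho_1,\qquad\rho_{d+1}Z\equiv x\rho_{d+1}\pmod{\p^q}.
\]
Modulo $\p$ we have $\rho_d\equiv(\xi_1,0)$, and so $\rho_{d+1}\equiv\xi_1\rho_1$. As $\xi_1\neq0$, this gives $\sigma(x)\equiv x$. Since $\sigma(x)=\pm x$, we get $\sigma(x)=x$.

The eigenvalues $\pm x$ of $Z$ are distinct modulo $\p$. So the rows over $\mathcal O/\p^q$ with eigenvalue $x$ are the multiples of $\rho_1$. The first entry of $\rho_{d+1}$ is $F_d(z)$, and therefore
\[
\rho_1M^{(1)}(\theta)\cdots M^{(d)}(\theta)=\rho_{d+1}\equiv F_d(z)\rho_1\pmod{\p^q}.
\]
For $i\geq1$ we have $M^{(i)}\equiv\overline M^{(i)}$ modulo $\p^q$. Thus $F_d(z)$ is a root, modulo $\p^q$, of the characteristic polynomial of $\Phi^{(1)}(\theta)$. By \eqref{Phi} this is also the characteristic polynomial of $\Phi(\theta)$. Since $F_d(z)$ is a unit, Hensel's lemma gives $F_d(z)\equiv\lambda_\fP\pmod{\p^q}$.
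\end{proof}

\section{Proof of the converse}\label{secconverse}

In this section $\phi^z$ does not have CM, except in the proof of Corollary \ref{equivalence}. Each of the congruences \eqref{weak1} and \eqref{weak2} will force one of finitely many linear relations among $\xi_1,\xi_2,\xi_3$. We show that every such relation is rare.

Fix $\alpha_1,\alpha_2,\alpha_3\in L$, not all zero. Let $\mathcal M$ be the set of $X\in\sltwo(\Kb(t))$ that are regular at $\theta$ and satisfy
\begin{equation}\label{module}
X_{12}(\theta)=0,\qquad2\alpha_1X_{11}(\theta)+\alpha_2\frac{dX_{12}}{dt}(\theta)+\alpha_3X_{21}(\theta)=0.
\end{equation}
This is a module over the local ring of $\Kb[t]$ at $\theta$. For three elements of $\sltwo$, we write $\Delta(Y_0,Y_1,Y_2)$ for the determinant of their coordinates $(Y_{11},Y_{12},Y_{21})$. It is unchanged by simultaneous conjugation.

If $Y_0,Y_1,Y_2\in\mathcal M$, then $\Delta$ vanishes to order at least $2$ at $\theta$. Indeed, the middle coordinates are divisible by $t-\theta$, and after this factor is removed, \eqref{module} is a linear relation among the coordinates at $\theta$. The twist $\mathcal M^{(j)}$ has the same property at $\theta^{q^j}$.

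\begin{lemma}\label{zero}
Let $n\geq0$ and $J=\lfloor3n/2\rfloor+5$. Suppose that $X\in\sltwo(\Kb[t])$ has degree at most $n$, and that $M_j^{-1}XM_j\in\mathcal M^{(j)}$ for $1\leq j\leq J$. Then $X=0$.
\end{lemma}

\begin{proof}
Suppose that $X\neq0$. Let $T(Y)=(M^{-1}YM)^{(-1)}$, which is the inverse of the map in Lemma \ref{CM}(3). For $i=0,1,2$, put
\[
Y_i=T^i(X)=(M_i^{-1}XM_i)^{(-i)}.
\]
If these were dependent over $\Kb(t)$, they would span a $T$-stable line or plane, and $\phi^z$ would have CM. So $\Delta=\Delta(Y_0,Y_1,Y_2)$ is nonzero.

Since $M_{i+j}=M_iM_j^{(i)}$, we have for $1\leq j\leq J-2$ that
\[
M_j^{-1}Y_iM_j=(M_{i+j}^{-1}XM_{i+j})^{(-i)}\in\mathcal M^{(j)}.
\]
Thus $\Delta$ vanishes to order at least $2$ at each of the $J-2$ distinct points $\theta^{q^j}$. On the other hand, $M_1$ and $M_2$ have degree $1$ in $t$. So $\Delta\cdot(\det M_1)^{(-1)}(\det M_2)^{(-2)}$ is a nonzero polynomial of degree at most $3n+4$. This contradicts $2(J-2)\geq3n+5$.
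\end{proof}

\begin{lemma}\label{count}
There are $O(q^{3d/4})$ split primes $\fP$ with $\deg\p=d$ for which
\[
\overline\alpha_1\xi_1+\overline\alpha_2\xi_2+\overline\alpha_3\xi_3=0.
\]
\end{lemma}

\begin{proof}
Let $n=\lceil d/2\rceil$, and let $J\leq3d/4+6$ be as in Lemma \ref{zero}. Regard the $3(n+1)$ coefficients of a traceless matrix $X$ of degree at most $n$ as unknowns. For $1\leq j\leq J$, impose the condition
\begin{equation}\label{system}
\operatorname{adj}(M_j)\,X\,M_j\in(t-\theta^{q^j})\,\mathcal M^{(j)}.
\end{equation}
This amounts to five linear equations over $L$. Three say that the left side vanishes at $\theta^{q^j}$, and two are the twists of \eqref{module} for its quotient by $t-\theta^{q^j}$. Since $\det M_j$ has a simple zero at $\theta^{q^j}$, Lemma \ref{zero} shows that the system has only the zero solution. So it has a nonzero minor $R\in L$ of size $3(n+1)$.

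We bound the poles of $R$. Let $\mathfrak D$ be an effective divisor of $L$ that bounds the poles of $\theta$, $z$, and the $\alpha_i$. In the $j$th group of equations we substitute $t=\theta^{q^j}$. The powers of $t$ in $X$ then contribute poles bounded by $nq^j\mathfrak D$. Each of the $2j$ matrix factors contributes at most $2q^j\mathfrak D$, and the $\alpha_i^{q^j}$ contribute at most $q^j\mathfrak D$. Differentiating in $t$ does not increase these bounds. Hence the polar divisor of $R$ has degree at most
\[
5\sum_{j=1}^J(n+4j+1)q^j\deg\mathfrak D=O(d\,q^{3d/4}).
\]

Now let $\fP$ be as in the statement and outside the support of $\mathfrak D$. Let $X$ be the traceless part of $\Phi$. It is nonzero, since $\det\Phi$ has a simple zero. It has degree at most $n$, as one sees by grouping the factors of $\Phi$ in pairs. Since $X_{11}(\zeta)=\xi_1/2$, it satisfies the reduction of \eqref{module}. By \eqref{Phi},
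\[
\operatorname{adj}(\overline M_j)\,X\,\overline M_j=\det(\overline M_j)\,X^{(j)},
\]
and $t-\zeta^{q^j}$ divides $\det\overline M_j$. So $X$ is a nonzero solution of \eqref{system} modulo $\fP$, and $R$ vanishes at $\fP$. Each such zero has degree $d$, so there are $O(q^{3d/4})$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
By \eqref{quadratic} and \eqref{xi}, the congruence \eqref{weak1} reads
\[
\xi_1\bigl((\overline b+2\overline a)\xi_1-2\overline a\,\xi_3\bigr)=0.
\]
Lemma \ref{count} applies to each factor.

Now let $\fP$ be ordinary. Since $F_d(z)\equiv\lambda_\fP\pmod\fP$ and $q$ is odd, \eqref{weak2} is equivalent to $F_d(z)\equiv\lambda_\fP\pmod{\fP^2}$. We compute both sides modulo $\varepsilon^2$. Put $\beta=z^{-1}dz/d\theta\in L$, so that $z/\overline z\equiv1+\overline\beta\varepsilon$. We have $M^{(i)}\equiv\overline M^{(i)}$ for $i\geq1$, and $\overline M(\theta)$ is invertible over $A_\p$ because $d\geq2$. Therefore
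\[
F_d(z)\equiv(1,0)\,M(\theta)\overline M(\theta)^{-1}\,\Phi(\theta)\binom11\equiv(1+\overline\beta\varepsilon,\,-\overline\beta\varepsilon)\,\Phi(\theta)\binom11.
\]
The second column of $\Phi(\theta)$ is divisible by $\varepsilon$, and $\Phi_{12}(\theta)\equiv\xi_2\varepsilon$. So
\[
F_d(z)\equiv\Phi_{11}(\theta)+\varepsilon\bigl(\xi_2+\overline\beta(\xi_1-\xi_3)\bigr).
\]
The equation $(\lambda_\fP-\Phi_{11}(\theta))(\lambda_\fP-\Phi_{22}(\theta))=\Phi_{12}(\theta)\Phi_{21}(\theta)$ gives $\lambda_\fP\equiv\Phi_{11}(\theta)+\varepsilon\xi_2\xi_3/\xi_1$. Subtracting,
\[
F_d(z)-\lambda_\fP\equiv\frac{\varepsilon}{\xi_1}\,(\xi_1-\xi_3)(\overline\beta\xi_1+\xi_2)\pmod{\fP^2}.
\]
Once more Lemma \ref{count} applies to each factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equivalence}]
By Theorem \ref{ramanujan}, (1) and (2) are equivalent and imply (3). The split primes of $L$ have density one, and a set with $O(q^{3d/4})$ primes of each degree $d$ has density zero. So by Theorem \ref{converse}, each of (3) and (4) implies (1).

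Finally assume (1), and let $L$ contain $z$ and the coefficients of the matrix $X$ of Lemma \ref{CM}. At almost every split prime, $\Phi(\zeta)$ commutes with $\overline X(\zeta)$, which has distinct eigenvalues. Also $\Phi(\zeta)$ has rank one, because $\det\Phi$ has a simple zero at $\zeta$. Thus $\Phi(\zeta)$ is diagonalizable with nonzero trace, and $\fP$ is ordinary. Now Theorem \ref{H} gives (4).
\end{proof}

\section{Conjectures}\label{conjectures}

The proof of Lemma \ref{count} turns one congruence modulo $\fP$ into about $3d/4$ congruences by raising it to the powers $q^j$. We know of no substitute for this step over $\Q$. There the second half of Theorem \ref{converse} becomes a problem of Wieferich type, and even for the base $2$ the infinitude of non-Wieferich primes has been announced only recently \cite{NW}. Theorem \ref{converse} nevertheless suggests the following.

\begin{conjecture}
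Let $z\in\Q\setminus\{0,1\}$, and suppose that the curve $y^2=x(x-1)(x-z)$ does not have CM. Let $\lambda_p$ be its unit root at an ordinary prime $p$. Then the ordinary primes for which
\[
\left(\sum_{k=0}^{p-1}\frac{(\frac12)_k^2}{k!^2}z^k\right)^2\equiv\lambda_p^2\pmod{p^2}
\]
have density zero.
\end{conjecture}

\end{document}
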